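\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exciton energy and linewidth in the density response of one--dimensional Mott insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The density response of the half--filled Hubbard chain with nearest neighbor repulsion $V$ is calculated at large $U$ beyond the factorized wave function. The fluctuating part of the spin--charge coupling, of order $J=4t^2/U$, is shown to be a double commutator with the kinetic energy. This leads to a closed form for the coherent spectrum on the scale $J$, to the $1/U$ corrections to the exciton energy, threshold and weight, and to the intrinsic width of the exciton. The width is of order $1/U^2$ and is fixed by the static dimer structure factor of the Heisenberg chain. At this order it vanishes at the zone boundary, and for $V>2t$ the exciton is stable below the momentum $\pi V/U$.
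\end{abstract}

\maketitle

Electron energy loss and x--ray scattering experiments on Sr$_2$CuO$_3$ and SrCuO$_2$ resolve the momentum dependence of excitations across the Mott gap \cite{exp}. The standard analytic description is the strong--coupling theory of Stephan and Penc \cite{SP}, and for the optical limit that of Gebhard {\it et al.} \cite{gebhard,EGJ}. There a doubly occupied and an empty site move independently of the spins, and their bound state gives an infinitely sharp line.

Less is known at finite $U$. For $V=0$, Pereira {\it et al.} \cite{pereira} obtained the edges of the spectrum and their singularities. For $V\neq0$ there are density--matrix renormalization group (DMRG) data \cite{jeckelmann,BJ} and numerical solutions of a model with a frozen spin wave function \cite{ohmura}. Benthien and Jeckelmann \cite{BJ} found clear deviations from Ref.~\cite{SP} even at $U=20t$, and argued that scattering by spin excitations gives the exciton a finite lifetime. To our knowledge this lifetime has not been calculated. (Recombination of the pair \cite{recomb} is a different and much slower process.) Here we calculate it, together with the wave function corrections that were left out of the analytic result of Ref.~\cite{SP}.

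We consider a half--filled ring of even length $L$ with
\begin{align}
{\cal H}={}&-t\sum_{j,\sigma}(c^\dagger_{j+1,\sigma}c_{j,\sigma}+{\rm h.c.})
+U\sum_j n_{j\uparrow}n_{j\downarrow}\nonumber\\
&+V\sum_j(n_j-1)(n_{j+1}-1),
\end{align}
where $U\gg t,V$, and the zero temperature response
\begin{equation}
{\cal N}(k,\omega)=\sum_f|\langle f|n_k|{\rm GS}\rangle|^2\,
\delta(\omega-E_f+E_{\rm GS})
\end{equation}
of $n_k=L^{-1/2}\sum_je^{ikj}n_j$. Throughout, $0<k\le\pi$ and
\[
C=\cos\frac k2,\quad \omega'=\omega-U,\quad J=\frac{4t^2}U,\quad \gamma=J\ln2 .
\]
The result of Ref.~\cite{SP} is
\begin{equation}
{\cal N}=\frac{16t^2}{U^2}\sin^2\frac k2\;F_0\,g(k,\omega')+{\cal N}_{\rm inc},
\label{SP}
\end{equation}
where $F_0\approx0.97\ln2$ \cite{talstra}, ${\cal N}_{\rm inc}$ carries the remaining 3\% of the weight, and
\begin{equation}
g=\frac{{\rm Re}\sqrt{16t^2C^2-\omega'^2}}{2\pi(4t^2C^2+V\omega'+V^2)}
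+Z\,\delta(\omega'-E_k).
\label{g}
\end{equation}
The exciton term is present if $z=2tC/V<1$, with $Z=1-z^2$ and $E_k=-V(1+z^2)$.

Starting from the effective Hamiltonian of order $t^2/U$, we go beyond Eq.~(\ref{SP}) by: a) proving an operator identity and a bound on the spin--charge coupling, both valid for any $L$; b) solving the resulting charge problem exactly; c) calculating the decay rate of the exciton; d) completing the weights to relative order $1/U$. Steps c) and d) are perturbation theory in $J/t$ and rely on the field--theoretical decay of correlations in the Heisenberg chain.

\paragraph{Effective model:}
We use the canonically transformed Hamiltonian of Refs.~\cite{harris,SP}, which omits terms of order $t^3/U^2$ and $Vt^2/U^2$. Apart from the $V$ term it conserves the $\eta$ pseudospin \cite{yang}. The ground state has $\eta=0$ and $n_j-1=2\eta^z_j$, so the final states have $\eta=1$. They contain one doubly occupied and one empty site. The $V$ term equals $-V$ if these are neighbors and vanishes otherwise, so in this sector it also acts as a pseudospin scalar. We may therefore rotate the doubly occupied site into a second hole. This gives two holes with attraction $-V$ in the $tJ$ model with three--site terms.

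Remove the holes to form a squeezed ring of $N=L-2$ spins \cite{ogata}, and let $\Pi_y=\frac14-{\bf S}_y\cdot{\bf S}_{y+1}$ be the singlet projector on its bond $y$. The holes sit on bonds $y_1\le y_2$, and are neighbors if $y_1=y_2$. Then
\begin{equation}
H=H_s+T+{\cal V}+W .
\end{equation}
Here $H_s=-J\sum_y\Pi_y$, ${\cal V}=-V\delta_{y_1y_2}$, and $T$ moves either hole by one bond with amplitude $-t$. The spin--charge coupling is
\begin{align}
W={}&J\,(\Pi_{y_1}+\Pi_{y_2}-\delta_{y_1y_2}\Pi_{y_1})\nonumber\\
&-\frac J2\sum_{i=1,2}\sum_y\Pi_y\,\big(|y+1\rangle\langle y-1|_i+{\rm h.c.}\big).
\label{W}
\end{align}
The first line removes the exchange on bonds cut by a hole, and the second is the three--site hopping. Moves that would reverse the order of the holes are omitted. At fixed $k$, a hole winding around the ring acquires a numerical phase, which does not affect the arguments below.

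Let $|\chi_L\rangle$ and $|\chi_N\rangle$ be the Heisenberg ground states. Let $\hat F_y$ be $(-1)^y$ times the operator that removes a singlet and leaves both holes on bond $y$. With this sign $f=\langle\chi_N|\hat F_y|\chi_L\rangle$ does not depend on $y$, and $f^2=F_0$. To leading order in the density operator, ${\cal N}$ is $16(t/U)^2\sin^2(k/2)$ times the spectral density of
\begin{equation}
|s\rangle\propto\sum_ye^{iky}\,|y,y\rangle\otimes\hat F_y|\chi_L\rangle ,
\end{equation}
normalized to $\langle s|s\rangle=\langle\Pi_y\rangle\to\ln2$. Dropping $W$ and $H_s$ gives back Eq.~(\ref{SP}).

\paragraph{Decoupling of spin and charge:}
Write $\Pi_y=\bar\Pi+\delta\Pi_y$, where $\bar\Pi=-H_s/(JN)$, and correspondingly $W=\bar W+\delta W$. The operator $\bar H=H-\delta W$ commutes with the projector $P$ on $|\chi_N\rangle$. Since $\sum_y\delta\Pi_y=0$, there are periodic spin operators $\phi_y$ with
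\begin{equation}
2\phi_y-\phi_{y-1}-\phi_{y+1}=\delta\Pi_y .
\label{poisson}
\end{equation}
With $\Phi=\phi_{y_1}+\phi_{y_2}$, our central identity is
\begin{equation}
\delta W=\frac2U\,[T,[T,\Phi]] .
\label{id}
\end{equation}
To prove it, note that each two--step path $1\to2\to3$ of hole configurations contributes $\frac J2(\Phi_1+\Phi_3-2\Phi_2)$ to the right side. There are three kinds of path.

(i) One hole moves twice in the same direction, through bond $y$. This gives $-\frac J2\delta\Pi_y$.

(ii) One hole moves and returns. Each allowed move from $y$ gives $J(\phi_y-\phi_{y\pm1})$. For separated holes all four moves are allowed and the sum is $J(\delta\Pi_{y_1}+\delta\Pi_{y_2})$. For $y_1=y_2$ only the two outward moves remain and the sum is $J\delta\Pi_{y_1}$.

(iii) Each hole moves once. If both orders are allowed, their contributions cancel. Otherwise the path leads from $(y,y)$ to $(y\pm1,y\pm1)$, and then $\Phi_1+\Phi_3=2\Phi_2$.

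These are the terms of Eq.~(\ref{W}), so Eq.~(\ref{id}) holds.

The identity allows us to transform $\delta W$ away with the generator $X=(2/U)[T,\Phi]$. This is a sum of four hole moves with amplitudes $\pm(2t/U)B_y$, where $B_y=\phi_y-\phi_{y+1}$. Since $B_y-B_{y-1}=\delta\Pi_y$ and $\sum_yB_y=0$, $B_y$ is the average of $\sum_{y'\in I}\delta\Pi_{y'}$ over the arcs $I$ ending at $y$. Thus $X$ is nonlocal. It is nevertheless small on $|\chi_N\rangle$, because the energy of an arc has bounded fluctuations in a ground state (cf.\ Ref.~\cite{arad}).

Explicitly, write $\sum_y\Pi_y=h_I+h_O+h_\partial$, where $h_\partial$ contains the two bonds adjoining $I$ and $h_O$ the other bonds outside $I$. Let $\lambda,\lambda_I,\lambda_O$ be the largest eigenvalues of the total, of $h_I$ and of $h_O$. Both $h_\partial$ and $d=\lambda-\lambda_I-\lambda_O$ lie between 0 and 2, and
\[
[(\lambda_I-h_I)+(\lambda_O-h_O)]\,|\chi_N\rangle=(h_\partial-d)\,|\chi_N\rangle .
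\]
The two operators on the left commute and are nonnegative. Hence $\|(\lambda_I-h_I)\chi_N\|\le2$, and the standard deviation of $h_I$ is at most 2. (This is immediate if fewer than two bonds lie outside $I$.) It follows that $\|B_y\chi_N\|\le2$ and
\begin{equation}
\|XP\|\le16t/U .
\end{equation}
Only the two ends of an arc contribute to $[H_s,h_I]$, and a commutator of projectors has norm at most $\frac12$. Therefore $\|[H_s,X]\|\le8tJ/U$.

Using $[T,X]=\delta W$, we have
\[
H(1-X)-(1-X)\bar H=X\bar W-WX-[H_s+{\cal V},X].
\]
Each of $W$, $\bar W$ and $\delta W$ has norm at most $4J$, and $\|{\cal V}+V/2\|=V/2$. The right side multiplied by $P$ thus has norm at most $(16t/U)(V+9J)$. Integration over time gives
\begin{equation}
\big\|(e^{-iH\tau}-e^{-i\bar H\tau})P\big\|\le\frac{16t}U\,\big[2+(V+9J)|\tau|\big]
\label{bound}
\end{equation}
for all $L$ and $k$.

For $V\ll t$ this is small up to times much longer than $1/J$. In $\langle s|e^{-iH\tau}|s\rangle$ the component $P|s\rangle$ then evolves with $\bar H$ and does not interfere with $(1-P)|s\rangle$, up to three times the error (\ref{bound}). We return to $V\sim t$ after solving $\bar H$.

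\paragraph{Analytic line shape:}
Let $L\to\infty$. Pair states of momentum $k$ have the form $e^{ik(y_1+y_2)/2}u_r$ with $r=y_2-y_1\ge0$. In terms of $A=\sum_r(|r+1\rangle\langle r|+{\rm h.c.})$, the kinetic energy is $T_k=-2tCA$, and hopping by two bonds is $A^2-2+|0\rangle\langle0|$. We put $\bar\Pi=\ln2$ and add the energy difference $2\gamma$ between $\chi_N$ and $\chi_L$. Then $\bar HP$ becomes
\begin{align}
h&=\varepsilon(A)-[V+\gamma(1+\cos k)]\,|0\rangle\langle0| ,\nonumber\\
\varepsilon(x)&=-2tCx+4\gamma-\gamma(x^2-2)\cos k ,
\label{h}
\end{align}
and $P|s\rangle=f\,|0\rangle\otimes|\chi_N\rangle$.

We have $\langle0|(x-A)^{-1}|0\rangle=\zeta$, where $\zeta+1/\zeta=x$ and $|\zeta|<1$. Let $\zeta_\pm$ belong to the two roots $x_\pm$ of $\varepsilon(x)=\omega'+i0$. Partial fractions give
\[
\langle0|\frac1{\omega'-\varepsilon(A)}|0\rangle
=\frac{\zeta_+\zeta_-}{\gamma\cos k\,(1-\zeta_+\zeta_-)} .
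\]
Summing the contact term to all orders, we find that $g$ in Eq.~(\ref{SP}) is to be replaced by
\begin{equation}
\bar g(k,\omega')=-\frac1\pi\,{\rm Im}
\left[V+\gamma+\frac{\gamma\cos k}{\zeta_+\zeta_-}\right]^{-1}.
\label{gbar}
\end{equation}

An exciton exists if the bracket is positive at the lower edge of the continuum. For $tC+2\gamma\cos k\ge0$ this edge is at $x_+=2$, where $x_-=-2-2tC/(\gamma\cos k)$. The threshold is then
\begin{equation}
V_c(k)=tC+\sqrt{tC(tC+2\gamma\cos k)}-\gamma(1-\cos k),
\end{equation}
in place of $2tC$. In the optical limit it gives $V_c=2t+4\ln2\,t^2/U+O(U^{-2})$.

For $tC+2\gamma\cos k<0$ the minimum of $\varepsilon$ lies inside $(-2,2)$. The free resolvent then diverges at the edge, and $V_c=-2\gamma C^2$, which is zero to our accuracy. Binding at weak $V$ thus extends from the point $k=\pi$ to the window $\pi-k<16\ln2\,t/U$. This is the window in which the two--holon edge of the Hubbard chain changes its character \cite{pereira}.

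At $k=\pi$ we have $\zeta_-=-\zeta_+$, the continuum covers $2\gamma<\omega'<6\gamma$, and the pole is at $\zeta_+^2=-\gamma/(V+\gamma)$. Its binding energy and weight are
\begin{equation}
E_b=\frac{V^2}{V+\gamma},\qquad \bar Z=1-\frac{\gamma^2}{(V+\gamma)^2}.
\end{equation}
The values $V$ and 1 of Ref.~\cite{SP} are reached only for $V\gg J$. For $V\ll J$ the weight vanishes as $2V/\gamma$.

For fixed $V/t$ and $z<1$, the expectation value of $h$ in the bound state $u_r=\sqrt Z\,z^r$ gives the exciton energy
\begin{equation}
\bar E_k=E_k+\gamma\,(3+z^2-2z^2\cos k)+O(U^{-2}).
\label{Ek}
\end{equation}
For $U=40t$, $V=5t$ and $k\to0$ this puts the line at $\omega=34.40t$. The published DMRG value is $34.39t$ \cite{jeckelmann}, whereas Eq.~(\ref{g}) gives $34.20t$.

\paragraph{Exciton linewidth:}
For $V\sim t$ the term $[{\cal V},X]$ causes real transitions. Write $\delta\Pi_y=N^{-1/2}\sum_{Q\ne0}e^{-iQy}\Pi_Q$. The component $Q$ connects the pair momenta $k$ and $K=k-Q$, and $\delta W=N^{-1/2}\sum_Q\Pi_Qw$, where $w$ acts on $r$. Put $a=k/2$, $a'=K/2$, $b=a-a'$ and $C'=\cos a'$. By Eq.~(\ref{poisson}), $\Phi$ corresponds to the diagonal matrix $\Lambda_r=\cos(br)/(2\sin^2b)$. For any energy $E$, Eq.~(\ref{id}) then reads
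\begin{align*}
\tfrac U2\,w={}&(T_k-E)^2\Lambda-2(T_k-E)\Lambda(T_K-E)\\
&+\Lambda(T_K-E)^2 .
\end{align*}

Let $u$ be a real eigenstate of $T_k+{\cal V}$ with energy $E$. Let $u'$ be either an eigenstate of $T_K+{\cal V}$ with the same energy ($\mu=0$), or the vector $(E+i0-T_K-{\cal V})^{-1}|0\rangle$ ($\mu=1$), which we need later. Then
\[
(T_k-E)u=\alpha|0\rangle,\qquad (T_K-E)u'=\alpha'|0\rangle ,
\]
with $\alpha=Vu_0$ and $\alpha'=Vu_0'-\mu$. The sum over $r$ collapses to
\begin{align*}
U\sin^2b\,\langle u|w|u'\rangle={}&-\alpha\,(Eu_0'+2tCu_1'\cos b)-2\alpha\alpha'\\
&-\alpha'(Eu_0+2tC'u_1\cos b).
\end{align*}
We insert $-2tCu_1=\alpha+Eu_0$ and its primed analog, and use
\begin{align*}
1-(C'/C)\cos b&=\beta\sin^2b, & \beta&=1-\tan a\cot b,\\
1-(C/C')\cos b&=\beta'\sin^2b, & \beta'&=1+\tan a'\cot b .
\end{align*}
Since $\beta+\beta'=1-\tan a\tan a'$, the result is
\begin{align}
\langle u|w|u'\rangle=\frac{u_0}U\big\{&-V(V+E)(1-\tan a\tan a')\,u_0'\nonumber\\
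&+\mu\,[V\beta'+(V+E)\beta]\big\}.
\label{vertex}
\end{align}

The amplitude for real transitions ($\mu=0$) vanishes at $V=0$, as integrability requires. A similar cancellation is known for the Wigner crystal \cite{matveev}. For the exciton $V(V+E_k)=-4t^2C^2$, so its backscattering amplitude ($K=-k$) is simply $JZ$. This can be checked directly from Eq.~(\ref{W}), which for $K=-k$ and any real $u$ gives
\[
\langle u|w|u\rangle=J\Big[u_0^2+2\sum_{r\ge1}(u_r^2-u_{r-1}u_{r+1})\cos kr\Big].
\]
Every term of the sum vanishes for $u_r\propto z^r$.

At fixed $k<\pi$ the spin excitation energies, of order $J$, are negligible compared with those of the pair. The sum over spin states then produces the static structure factor
\begin{equation}
D(Q)=\sum_ye^{iQy}\langle\delta\Pi_0\,\delta\Pi_y\rangle
\end{equation}
of the Heisenberg chain, which contains no parameters. Its first Fourier coefficients are known exactly \cite{sato}. At large $y$ the correlation has a staggered part proportional to $(-1)^y/(y\ln^{3/2}y)$ \cite{dimer}. Its uniform part is that of the energy density of a conformal theory with central charge 1 and velocity $v_s=\pi J/2$, namely $(v_s/2\pi J)^2y^{-4}$. Hence $D$ is continuous, and
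\begin{equation}
D(Q)\simeq\pi|Q|^3/96\qquad(Q\to0).
\label{smallQ}
\end{equation}
In particular, forward scattering does not contribute to the rate.

Because $\sum_{u'}|u_0'|^2\delta(E-E_{u'})=g(K,E)$, the golden rule and Eq.~(\ref{vertex}) give
\[
\Gamma=J^2ZC^4\!\int_{-\pi}^{\pi}\!dK\,D(k-K)(1-\tan a\tan a')^2g(K,E_k).
\]
The two terms of Eq.~(\ref{g}) describe backscattering and ionization. With $dE_k/dk=(2t^2/V)\sin k$ we obtain $\Gamma=\Gamma_b+\Gamma_i$, where
\begin{align}
\Gamma_b={}&\frac{8t^2V}{U^2}\,Z^2\,\frac{D(2k)}{\sin k},
\label{Gb}\\
\Gamma_i={}&\frac{2t^2ZC^4}{\pi U^2}\int dK\,D(k-K)\,(1-\tan a\tan a')^2\nonumber\\
&\times\frac{\sqrt{16t^2C'^2-E_k^2}}{C'^2-C^2}.
\label{Gi}
\end{align}
The last integral runs over $4tC'>|E_k|$, so $\Gamma_i=0$ for $V\ge4t$. The delta function in Eq.~(\ref{g}) becomes a Lorentzian of full width $\Gamma$ centered at $\bar E_k$. The terms omitted from the effective model change the amplitudes by $O(U^{-2})$ and do not alter $\Gamma$ at this order.

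Higher orders in $\delta W$ can be bounded, since $\|\delta W\|\le4J$ for all $L$. Let $\psi$ be the exciton eigenstate of $\bar H$ and $\psi_1(\tau)$ the first--order term of $e^{-iH\tau}\psi$. The remainder is exactly $-i\int_0^\tau e^{-iH(\tau-\sigma)}\delta W\psi_1(\sigma)\,d\sigma$, whose norm is at most $4J\tau\max_{\sigma\le\tau}\|\psi_1(\sigma)\|$. For $1/t\ll\tau\ll1/J$, the probability that the spins have been excited is therefore $\Gamma\tau[1+o(1)]$ with all orders included. Exponential decay at later times is the usual golden--rule extrapolation.

The position of the line is controlled in the same way. The vector $\psi'=(\bar E_k+iJ-\bar H)^{-1}\delta W\psi$ has $\|\psi'\|^2=O(J/t)$, because the spectral density of $\delta W\psi$ near $\bar E_k$ is $O(J^2/t)$. Moreover,
\[
(H-\bar E_k)(\psi+\psi')=(iJ+\delta W)\psi' ,
\]
which has norm $O(U^{-3/2})$. All but a vanishing fraction of the weight of $\psi$ thus lies within $o(J)$ of $\bar E_k$. This justifies Eq.~(\ref{Ek}) for $V\sim t$, where the bound (\ref{bound}) does not suffice.

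A sum rule (cf.\ Ref.~\cite{klauser}) shows that $\Gamma>0$ for all $0<k<\pi$. Let $M_n(Q)$ be the moments of the excitation energy in $\Pi_Q|\chi_N\rangle$. As expectation values of local commutators, $M_1$ and $M_3$ are polynomials in $\cos Q$ that vanish at $Q=0$, and $M_1$ has degree two. H\"older's inequality $M_1^3\le D^2M_3$ and Eq.~(\ref{smallQ}) give $M_1=o(Q^2)$, so $M_1\propto\sin^4(Q/2)$. Its zone average is
\[
\tfrac12\langle[\Pi_0,[H_s,\Pi_0]]\rangle
=\tfrac J2\langle{\bf S}_0\cdot{\bf S}_2-{\bf S}_0\cdot{\bf S}_1\rangle ,
\]
and the exact correlations \cite{takahashi} then fix
\begin{equation}
M_1=[3\zeta(3)-4\ln2]\,J\sin^4(Q/2).
\end{equation}
The same inequality now gives $D(Q)>0$ for $Q\neq0$. The lower edge $v_s|\sin Q|$ of the spin spectrum \cite{dCP} also gives $D\le M_1/(v_s|\sin Q|)$, and with it an explicit upper bound on $\Gamma_b$. At small $Q$ this bound exceeds Eq.~(\ref{smallQ}) by only 1.4\%.

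Both $\Gamma_b$ and $\Gamma_i$ vanish as $(\pi-k)^2$ near the zone boundary. For $V<4t$, ionization at $k=\pi$ is allowed by energy and momentum conservation \cite{BJ}, but its leading amplitude is zero. The width at this point is of higher order, and we have not calculated it.

For $V>2t$ and small $k$ the exciton is slow, with mass $m=V/2t^2$, and the energy $v_s|Q|$ of the emitted mode must be kept. The amplitude is still $JZ$, so
\[
\Gamma=J^2Z^2\int dQ\,\frac{\pi|Q|^3}{96}\,
\delta\Big(\frac{2kQ-Q^2}{2m}-v_s|Q|\Big).
\]
Emission requires $k>mv_s=\pi V/U$, and
\begin{equation}
\Gamma\simeq\frac{2\pi t^2V}{3U^2}\,Z^2\Big(k-\frac{\pi V}U\Big)^2\,
\Theta\Big(k-\frac{\pi V}U\Big).
\end{equation}
For $V/U\ll k\ll1$ this joins Eq.~(\ref{Gb}). The optical exciton remains sharp.

\paragraph{Wave function corrections:}
At relative order $1/U$, the next term of the density operator multiplies the coherent weight by $1-(4\omega'+2V)/U$ \cite{SP}. The effect of $\bar W$ is already contained in $\bar g$. What remains is the first--order process in which $(1-P)|s\rangle$ propagates and $\delta W$ returns the spins to $|\chi_N\rangle$. It involves
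\[
p_y=f^{-1}\langle\chi_N|\delta\Pi_y\hat F_0|\chi_L\rangle,\qquad
p(Q)=\sum_ye^{iQy}p_y .
\]
The function $p(Q)$ is real and even and vanishes at $Q=0$. We assume that $p_y$ decays like the dimer correlation. The process multiplies the amplitude $fu_0$ by $1+\Delta$, with
\begin{equation}
\Delta=\int_{-\pi}^\pi\frac{dQ}{2\pi}\,p(Q)\,\frac{\langle u|w|u'\rangle}{u_0}.
\end{equation}
The matrix element is Eq.~(\ref{vertex}) with $\mu=1$, $E=\omega'$ and $u_0'=\int dE'\,g(K,E')/(\omega'+i0-E')$. The complete replacement in Eq.~(\ref{SP}) is therefore
\begin{equation}
g\to\bar g\left(1-\frac{4\omega'+2V}U+2\,{\rm Re}\,\Delta\right).
\label{weights}
\end{equation}

For $V=0$ the term odd in $Q$ drops out and $\Delta=p_{y=0}\,\omega'/U$. To find this coefficient, note that $\hat F_y$ times the projector on a bond adjoining the removed singlet equals $\frac12\hat F_{y\pm1}$. Hence
\[
H_s\hat F_y-\hat F_yH_s
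=J\big[\hat F_y+\tfrac12(\hat F_{y-1}+\hat F_{y+1})-\Pi_y\hat F_y\big],
\]
where $H_s$ acts on $N$ and on $L$ spins, respectively. Between the two ground states the left side is $2\gamma f$, so $p_{y=0}=2-3\ln2$. The factor in Eq.~(\ref{weights}) becomes $1-6\ln2\,\omega'/U$. The closeness of $6\ln2\approx4.16$ to 4 is consistent with the finding of Ref.~\cite{SP} that the operator correction dominates the weights of finite--size peaks.

To conclude, the identity (\ref{id}) carries the strong--coupling theory of the coherent response to order $1/U$ in energies and weights, and to order $1/U^2$ in the exciton width. The small background ${\cal N}_{\rm inc}$ remains undetermined, and at $U\approx8t$, as in the cuprate chains, higher orders are likely to matter. At large $U$ the exciton is a resonance whose width vanishes, to leading order, at both ends of the zone. For $V\ge4t$ this width is directly proportional to $D(2k)$, so a momentum--resolved measurement of it would probe the dimer correlations of the spin chain.

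\begin{thebibliography}{99}
\bibitem{exp} R. Neudert {\it et al.}, Phys. Rev. Lett. {\bf 81}, 657 (1998); Y.-J. Kim {\it et al.}, {\it ibid.} {\bf 92}, 137402 (2004).
\bibitem{SP} W. Stephan and K. Penc, Phys. Rev. B {\bf 54}, R17269 (1996), cond-mat/9609231.
\bibitem{gebhard} F. Gebhard, K. Bott, M. Scheidler, P. Thomas, and S. W. Koch, Philos. Mag. B {\bf 75}, 47 (1997), cond-mat/9609091.
\bibitem{EGJ} F. H. L. Essler, F. Gebhard, and E. Jeckelmann, Phys. Rev. B {\bf 64}, 125119 (2001), cond-mat/0103406.
\bibitem{pereira} R. G. Pereira, K. Penc, S. R. White, P. D. Sacramento, and J. M. P. Carmelo, Phys. Rev. B {\bf 85}, 165132 (2012), arXiv:1111.2009.
\bibitem{jeckelmann} E. Jeckelmann, Phys. Rev. B {\bf 67}, 075106 (2003), cond-mat/0208480.
\bibitem{BJ} H. Benthien and E. Jeckelmann, Phys. Rev. B {\bf 75}, 205128 (2007), cond-mat/0606748.
\bibitem{ohmura} S. Ohmura {\it et al.}, Phys. Rev. B {\bf 100}, 235134 (2019), arXiv:1908.09335.
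\bibitem{recomb} K. A. Al-Hassanieh {\it et al.}, arXiv:0804.0617; Z. Lenar\v ci\v c, M. Eckstein, and P. Prelov\v sek, arXiv:1508.03475.
\bibitem{talstra} J. C. Talstra, S. P. Strong, and P. W. Anderson, Phys. Rev. Lett. {\bf 74}, 5256 (1995), cond-mat/9411074.
\bibitem{harris} A. B. Harris and R. V. Lange, Phys. Rev. {\bf 157}, 295 (1967).
\bibitem{yang} C. N. Yang and S. C. Zhang, Mod. Phys. Lett. B {\bf 4}, 759 (1990).
\bibitem{ogata} M. Ogata and H. Shiba, Phys. Rev. B {\bf 41}, 2326 (1990).
\bibitem{arad} I. Arad, T. Kuwahara, and Z. Landau, J. Stat. Mech. (2016) 033301.
\bibitem{matveev} K. A. Matveev, A. V. Andreev, and A. D. Klironomos, arXiv:1406.1762.
\bibitem{sato} J. Sato, M. Shiroishi, and M. Takahashi, hep-th/0611057.
\bibitem{dimer} T. Vekua and G. Sun, arXiv:1604.00939; T. Hikihara, A. Furusaki, and S. Lukyanov, arXiv:1706.02538.
\bibitem{klauser} A. Klauser, J. Mossel, and J.-S. Caux, arXiv:1201.0867.
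\bibitem{takahashi} M. Takahashi, J. Phys. C {\bf 10}, 1289 (1977). The values are $\langle{\bf S}_0\cdot{\bf S}_1\rangle=\frac14-\ln2$ and $\langle{\bf S}_0\cdot{\bf S}_2\rangle=\frac14-4\ln2+\frac94\zeta(3)$.
\bibitem{dCP} J. des Cloizeaux and J. J. Pearson, Phys. Rev. {\bf 128}, 2131 (1962).
\end{thebibliography}

\end{document}
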